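\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}

\title[The sharp Folland-Stein inequality on Sasakian manifolds]{Jerison-Lee identities and the sharp Folland-Stein inequality on Sasakian manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
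\subjclass[2020]{Primary 32V20; Secondary 53C25, 46E35, 35J61}
\keywords{Folland-Stein inequality, Sasakian manifold, invariant tensors, asymptotic volume ratio}

\begin{document}

\begin{abstract}
Jerison and Lee found the best constant of the Folland-Stein inequality on the Heisenberg group $\mathbb H^n$. We determine it on every complete Sasakian manifold of dimension $2n+1$ with nonnegative pseudohermitian Ricci curvature. It equals the Jerison-Lee constant times $\nu^{1/(n+1)}$, where $\nu$ is the asymptotic volume ratio of the space of Reeb orbits. This is the CR counterpart of the sharp Sobolev inequality of Brendle and Balogh-Krist\'aly. It also shows that $\mathbb H^n$ is the only manifold in this class on which the Jerison-Lee constant is valid. In place of symmetrization, we use the method of invariant tensors to write a Jerison-Lee identity for arbitrary positive functions, and apply it to almost extremal functions.
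\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected strictly pseudoconvex CR manifold of real dimension $2n+1$, $n\geqslant1$, with contact form $\theta$. Denote the Reeb vector field by $T$ and its flow by $\Phi_t$. We use local frames $\{Z_i\}_{i=1}^n$ of $T^{(1,0)}M$ whose dual coframes satisfy $\dd\theta=2\I\theta^i\wedge\theta^{\bar i}$, and we sum over repeated indices.

Let $h$ be the metric on $\ker\theta$ for which the vectors $Z_i+Z_{\bar i}$ and $\I(Z_i-Z_{\bar i})$ are orthonormal. It defines the Carnot-Carath\'eodory distance $d$, with balls $B(y,r)$, and the Riemannian metrics $h_\varepsilon=h+\varepsilon^{-2}\theta^2$. Unless another measure is indicated, integrals on $M$ refer to the volume $\mu$ of $h_1$. We call $M$ complete if $h_1$ is complete.

The manifold is Sasakian if its Webster torsion vanishes. Then $\Phi_t$ preserves the whole structure, and differentiation along $T$ commutes with the other covariant derivatives. Writing $f_0=Tf$, and $R_{i\bar j}$ for the pseudohermitian Ricci tensor, we have
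\begin{equation}\label{comm}
\begin{gathered}
f_{ij}=f_{ji},\qquad f_{i\bar j}-f_{\bar ji}=2\I\delta_{ij}f_0,\qquad f_{\bar kij}=f_{\bar kji},\\
f_{ji\bar j}-f_{j\bar ji}=2\I f_{0i}+R_{i\bar j}f_j .
\end{gathered}
\end{equation}
For real $f$ put $\Delta f=\re f_{i\bar i}$ and $|\nabla f|^2=f_if_{\bar i}$. With this normalization the horizontal gradient of $f$ has $h$-length $2|\nabla f|$.

Our standing assumption is
\begin{equation}\label{cond}
M\text{ is a complete Sasakian manifold and }(R_{i\bar j})\geqslant0 .
\end{equation}
Set $Q=2n+2$ and $q=\frac{2Q}{Q-2}=\frac{2n+2}{n}$. We study the best constant in the Folland-Stein inequality,
$$S(M)=\inf\Big\{\int_M|\nabla u|^2:\ u\in C_c^\infty(M),\ \int_M|u|^q=1\Big\}.$$

The flat model is $\mathbb H^n=\mathbb C^n\times\mathbb R$, with $Z_i=\partial_{z_i}+\I\bar z_i\partial_t$, $T=\partial_t$ and Lebesgue measure. There the function $U=\big((1+|z|^2)^2+t^2\big)^{-n/2}$ solves $-\Delta U=n^2U^{q-1}$.

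\begin{theorem}[Jerison-Lee \cite{JL}]\label{thmJL}
The infimum $S(\mathbb H^n)$ is attained by $U$. Its value is
$$S_n:=n^2\Big(\int_{\mathbb H^n}U^q\Big)^{\frac1{n+1}}=\frac{\pi n^2}{(4^nn!)^{1/(n+1)}}.$$
\end{theorem}

A second proof was given by Frank-Lieb \cite{FL}, and the classification of all positive solutions of the equation on $\mathbb H^n$ is the subject of the recent work of Li \cite{Li}. On closed Sasakian manifolds with a positive Ricci lower bound, the sharp inequalities follow from the rigidity theorems of Wang \cite{W1,W2} and Ma-Ou-Wu \cite{MOW}.

For open Riemannian manifolds the corresponding constant is known. Ledoux \cite{Le} proved that, under nonnegative Ricci curvature, the Euclidean constant is valid only on Euclidean space. After Brendle's sharp isoperimetric inequality \cite{Br}, the following formula was obtained.

\begin{theorem}[Balogh-Krist\'aly \cite{BK}]\label{thmBK}
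On a complete noncompact Riemannian manifold of dimension $m\geqslant3$ with nonnegative Ricci curvature and asymptotic volume ratio $\nu$, the infimum of $\|\dd u\|_2^2/\|u\|_{2m/(m-2)}^2$ equals $\nu^{2/m}$ times its Euclidean value.
\end{theorem}

Much less is known under \eqref{cond}. Baudoin-Kim \cite{BKim} showed that $S(M)>0$ exactly when all balls of radius $r$ have volume at least $cr^Q$. Catino-Monticelli-Roncoroni-Wang \cite{CMRW} showed that $S(M)$ is not attained when $M$ is not flat, assuming an upper bound on the volume growth if $n\geqslant2$. As far as we know, a positive value of $S(M)$ has not been computed on any non-flat manifold satisfying \eqref{cond}. These results leave the following question open.

\begin{problem}\label{prob}
Determine $S(M)$ under \eqref{cond}. In particular, do Theorem \ref{thmBK} and Ledoux's rigidity theorem have CR counterparts?
\end{problem}

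The answer involves the space of Reeb orbits. Suppose that $\Phi$ is a proper action of $\mathbb R$. Then it is free, and $\pi:M\to X=M/\mathbb R$ is a principal $\mathbb R$-bundle. The metric $h$ descends to a complete K\"ahler metric on $X$ with nonnegative Ricci curvature, and $\dd\theta=4\pi^*\omega$, where $\omega=h(J\cdot,\cdot)$; see \cite{BG}. We write $\cB(o,r)$ for the balls of $X$ and define
$$\nu(M)=\lim_{r\to\infty}\frac{\vol\cB(o,r)}{\omega_{2n}r^{2n}}\in[0,1],$$
where $\omega_{2n}$ is the volume of the unit ball of $\mathbb C^n$. If the action is not proper, we put $\nu(M)=0$.

\begin{theorem}\label{main1}
Assume \eqref{cond}. Then every $u\in C_c^\infty(M)$ satisfies
\begin{equation}\label{FS}
\int_M|\nabla u|^2\geqslant S_n\,\nu(M)^{\frac1{n+1}}\Big(\int_M|u|^{\frac{2n+2}n}\Big)^{\frac n{n+1}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
On every manifold satisfying \eqref{cond} the constant in \eqref{FS} is the best possible:
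$$S(M)=S_n\,\nu(M)^{2/Q}.$$
\end{theorem}

These theorems solve Problem \ref{prob} in all dimensions. They require no assumption on the sectional curvature, the injectivity radius or the structure at infinity.

\begin{corollary}\label{cor}
Assume \eqref{cond}. Then $S(M)\leqslant S_n$, and equality holds if and only if $M$ is isomorphic to $\mathbb H^n$ as a pseudohermitian manifold. Moreover, there is $\varepsilon(n)>0$ such that $M$ is diffeomorphic to $\mathbb R^{2n+1}$ whenever $S(M)>(1-\varepsilon(n))S_n$.
\end{corollary}

\begin{remark}
Let $X$ be a complete K\"ahler manifold with nonnegative Ricci curvature and $4\omega=\dd\vartheta$. Then $M=X\times\mathbb R$ with $\theta=\dd t+\vartheta$ satisfies \eqref{cond}. Products of a rounded two-dimensional cone with $\mathbb C^{n-1}$ realize every $\nu\in(0,1)$. If $X$ is Ricci-flat, the Webster scalar curvature vanishes, so Theorem \ref{main2} computes the CR Yamabe constant of $M$. For example, the Eguchi-Hanson metric on the affine quadric surface gives $S(M)=2^{-1/3}S_2$.
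\end{remark}

The Riemannian arguments rest on symmetrization or mass transport, and on the fact that the Euclidean extremal is a function of the distance. This fails for $U$. The argument of \cite{FL} uses the automorphism group of the CR sphere. The argument of \cite{JL} starts from an extremal function, which in general does not exist here.

We use the method of dimensional conservation and invariant tensors of Ma-Ou-Wu \cite{MOW}. In Section 2 we apply it without imposing any equation, treating the failure of the CR Yamabe equation as one more invariant tensor. In Section 3 the resulting identity shows that the invariant tensors of suitable almost extremal functions tend to zero. This controls these functions along the Reeb orbits and along horizontal lifts of geodesics of $X$, and volume comparison on $X$ then proves Theorem \ref{main1}. In Section 4 we transplant $U$ to $M$ at large scales and prove Theorem \ref{main2} and Corollary \ref{cor}.

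\section{Preparations: invariant tensors and the Reeb quotient}

Let $u$ be any positive smooth function on a Sasakian manifold. Put
$$f=\frac1n\log u,\quad w=-\frac{\Delta u}{n^2u},\quad a=|\nabla f|^2,\quad s=a+w,\quad \tau=f_0,\quad g=s-\I\tau .$$
Then $f_{i\bar i}=-ng$. The tensors of Jerison-Lee are
\begin{gather*}
D_{ij}=f_{ij}-2f_if_j,\qquad E_{i\bar j}=f_{i\bar j}+g\delta_{ij}=f_{\bar ji}+\bar g\delta_{ij},\\
D_i=D_{ij}f_{\bar j},\qquad E_i=E_{i\bar j}f_j,\qquad G_i=\I\tau_i+gf_i .
\end{gather*}
The matrix $E_{i\bar j}$ is Hermitian and trace-free. The CR Yamabe equation says that $e^{-2f}w$ is constant, so we add
$$W_i=w_i-2wf_i,\qquad W_0=w_0-2w\tau .$$

Give order one to a horizontal derivative and order two to $T$. Then $D_i$, $E_i$, $G_i$, $W_i$ all have order three. By the principle of dimensional conservation in \cite{MOW}, an identity controlling their squares should have order six.

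The letters $D,E,G,W$ without indices denote these four vectors. For vectors $A,A'$ we write
$$A\cdot\overline{A'}=A_i\overline{A'_i},\qquad A^\sharp=A_if_{\bar i},\qquad \Div A=A_{i,\bar i}+2(n-1)A^\sharp .$$
Thus $\Div$ is the divergence for the measure $\dd\mathfrak m=u^{2-2/n}\dd\mu$. Note that $E^\sharp$ is real. Finally, put
$$\mathscr R=R_{i\bar j}f_jf_{\bar i},\qquad N^2=|D|^2+|E|^2+|G|^2 .$$

\begin{lemma}\label{first}
We have
\begin{align*}
a_i&=D_i+E_i+(2a-\bar g)f_i,& s_i&=D_i+E_i+W_i+gf_i,\\
g_i&=D_i+E_i-G_i+W_i+2gf_i,& (\bar g)_i&=D_i+E_i+G_i+W_i,
\end{align*}
and $s_0=2\im G^\sharp+2s\tau+W_0$.
\end{lemma}

\begin{proof}
The first formula follows from $a_i=f_{ji}f_{\bar j}+f_jf_{\bar ji}$. Adding $w_i=W_i+2wf_i$ and using $2s-\bar g=g$ gives the second. The next two follow from $\I\tau_i=G_i-gf_i$. The same relation gives $a_0=2\re(\tau_if_{\bar i})=2\im G^\sharp+2a\tau$, and hence the last formula.
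\end{proof}

The next lemma is the invariance property: the quantities computed in it involve only the tensors above and the Ricci term.

\begin{lemma}\label{inv}
We have
\begin{align}
\Div D&=\sum_{i,j}|D_{ij}|^2+\mathscr R+\big(nD-(n+2)E+(n+2)G-nW\big)^\sharp,\label{divD}\\
\Div E&=\sum_{i,j}|E_{i\bar j}|^2+(n-1)E^\sharp-(n-1)\overline{(D+G+W)^\sharp},\label{divE}\\
\im\Div G&=-\im(D+3G+W)^\sharp-nW_0.\label{divG}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{comm} and Lemma \ref{first},
\begin{align*}
D_{ij,\bar j}&=-ng_i+2(G_i-gf_i)+R_{i\bar j}f_j-2(E_i-gf_i)+2ngf_i\\
&=-nD_i-(n+2)E_i+(n+2)G_i-nW_i+R_{i\bar j}f_j .
\end{align*}
Since $D_{i,\bar i}=D_{ij,\bar j}f_{\bar i}+\sum|D_{ij}|^2+2D^\sharp$, this gives \eqref{divD}.

Next, $E_{i\bar j,j}=f_{\bar jji}+(\bar g)_i=(1-n)(\bar g)_i$. Hence
$$E_{i,\bar i}=(1-n)\overline{(D+E+G+W)^\sharp}+\sum|E_{i\bar j}|^2,$$
which gives \eqref{divE}. Finally,
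\begin{equation}\label{Gii}
G_{i,\bar i}=-n\I s_0-n\tau_0+\overline{(D+E+G+W)^\sharp}-ng^2 .
\end{equation}
Taking imaginary parts and inserting the formula for $s_0$, we get
$$\im G_{i,\bar i}=-\im\big(D+(2n+1)G+W\big)^\sharp-nW_0 ,$$
which gives \eqref{divG}.
\end{proof}

\begin{proposition}\label{identity}
Let $H=2D-2E+3G$ and $\mathcal V=s(D+E)-\I\tau H$. Then
\begin{equation}\label{JLW}
\re\Div\mathcal V=s\Big(\sum_{i,j}|D_{ij}|^2+\sum_{i,j}|E_{i\bar j}|^2+\mathscr R\Big)+|D+E|^2+\re H\cdot\overline G+\mathcal W,
\end{equation}
where
$$\mathcal W=\re(D+E)\cdot\overline W-(2n-1)s\re W^\sharp-(4n+1)\tau\im W^\sharp-3n\tau W_0 .$$
In particular, at points where $w\geqslant0$ and $\mathscr R\geqslant0$,
\begin{equation}\label{pos}
\re\Div\mathcal V\geqslant\tfrac15N^2-|\mathcal W| .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{divD}, \eqref{divE} and the formula for $s_i$,
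\begin{align*}
\re\Div\big(s(D+E)\big)={}&s\Big(\sum|D_{ij}|^2+\sum|E_{i\bar j}|^2+\mathscr R\Big)+|D+E|^2\\
&+s\re H^\sharp-\tau\im D^\sharp+\re(D+E)\cdot\overline W-(2n-1)s\re W^\sharp .
\end{align*}
The cross term $s\re H^\sharp$ dictates the second half of $\mathcal V$. Indeed $-\I\tau_{\bar i}=\overline{G_i}-\bar gf_{\bar i}$, so
$$\re\Div(-\I\tau H)=\re H\cdot\overline G-s\re H^\sharp+\tau\im H^\sharp+\tau\im\Div H .$$
Here $\im H^\sharp=\im(2D+3G)^\sharp$, while Lemma \ref{inv} gives
$$\im\Div H=-\im\big(D+3G+(4n+1)W\big)^\sharp-3nW_0 .$$
Adding the two divergences proves \eqref{JLW}.

If $w\geqslant0$, then $s\geqslant a$, so $s\sum|D_{ij}|^2\geqslant|D|^2$ and $s\sum|E_{i\bar j}|^2\geqslant|E|^2$. Now \eqref{pos} follows from
\[|D|^2+|E|^2+\re H\cdot\overline G=|D+G|^2+|E-G|^2+|G|^2\geqslant\tfrac15N^2.\qedhere\]
\end{proof}

\begin{remark}
For $w=e^{2f}$, \eqref{JLW} is formula (4.2) of \cite{JL}, with the curvature term of \cite{W2,MOW}. For $w=u^{\alpha-1}$ on $\mathbb H^n$ it is, up to a multiple of \eqref{aux1} below, the identity of Ma-Ou \cite{MO}. The function $P^2$ below is used as a weight in \cite{CMRW}.
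\end{remark}

\begin{proposition}\label{supp}
Put $b=e^{-f}$ and $P=b|g|$. Then
\begin{align}
\re\Div(a^2f_i)&=na^3-(n+2)a^2w+2a\re(D+E)^\sharp,\label{aux1}\\
\re\Div(\I\tau f_i)&=sa-n\tau^2-\re G^\sharp,\label{aux2}\\
(b^2)_{00}&=2P^2+\frac2n\re\Big[(b^2G_i)_{,\bar i}-b^2(D+E-G+W)^\sharp\Big].\label{vert}
\end{align}
Wherever $g\neq0$, we also have
\begin{equation}\label{gradP}
|\nabla P|\leqslant b\,(2N+|W|).
\end{equation}
\end{proposition}

\begin{proof}
Identities \eqref{aux1} and \eqref{aux2} follow from $f_{i\bar i}=-ng$, the formula for $a_i$, and $\I\tau_{\bar i}=\bar gf_{\bar i}-\overline{G_i}$. The real part of \eqref{Gii} is
$$\tau_0=\tau^2-s^2+\frac1n\re\big[(D+E+G+W)^\sharp-G_{i,\bar i}\big].$$
Inserting it into $(b^2)_{00}=b^2(4\tau^2-2\tau_0)$ gives \eqref{vert}. Finally, Lemma \ref{first} yields
$$(P^2)_i=b^2\big[\bar g(D+E-G+W)_i+g(D+E+G+W)_i\big],$$
which implies \eqref{gradP}.
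\end{proof}

From now on we assume \eqref{cond}. Replacing $\theta$ by $\ell^{-2}\theta$ multiplies $d$, $T$, $\Delta$, $\mu$ by $\ell^{-1}$, $\ell^2$, $\ell^2$, $\ell^{-Q}$ respectively. It preserves \eqref{cond}, $S(M)$ and $\nu(M)$. We use the following known results.

\begin{itemize}
\item[(K1)] \cite{BBG} There is $C=C(n)$ such that $\mu(B(y,2r))\leqslant C\mu(B(y,r))$ and $\int_B|v-v_B|^2\leqslant Cr^2\int_B|\nabla v|^2$ for every ball $B=B(y,r)$. Here $v_B$ is the mean of $v$ over $B$.

\item[(K2)] \cite{BBGM} If $d_1$ is the distance of $h_1$, then $d\leqslant C(n)\max\{d_1,\sqrt{d_1}\}$.

\item[(K3)] \cite[Theorem 2.6]{BKim} $S(M)>0$ if and only if there is $c_0>0$ such that
\begin{equation}\label{lower}
\mu(B(y,r))\geqslant c_0r^Q\quad\text{for all }y\in M,\ r>0 .
\end{equation}

\item[(K4)] By (K1), Moser's method applies to $\Delta$; see \cite{SC,St}. Assume \eqref{lower}, and let $|\Delta v|\leqslant K|v|+K'$ on $B(y,2r)$, where $r\leqslant R$. If $v\geqslant0$, then
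$$\sup_{B(y,r)}v\leqslant C\Big(\inf_{B(y,r)}v+K'r^2\Big).$$
If $r=R$, then for $v$ of any sign
$$\|v\|_{C^\gamma(B(y,R))}\leqslant C\big(\|v\|_{L^2(B(y,2R))}+K'\big).$$
Here $\gamma=\gamma(n)\in(0,1)$, $C=C(n,c_0,K,R)$, and the H\"older norm refers to $d$.
\end{itemize}

\begin{lemma}\label{geom}
There is $C=C(n)$ such that
\begin{equation}\label{upper}
d(y,\Phi_ty)\leqslant C\sqrt{|t|},\qquad\mu(B(y,r))\leqslant Cr^Q .
\end{equation}
Moreover, $S(M)>0$ if and only if $\nu(M)>0$. In that case \eqref{lower} holds and
\begin{equation}\label{disp}
d(y,\Phi_ty)\geqslant c_1\sqrt{|t|},
\end{equation}
where $c_0,c_1>0$ depend only on $n$ and $\nu(M)$.
\end{lemma}

\begin{proof}
For the first inequality, rescale to $|t|=1$ and apply (K2).

By O'Neill's formulas, the Ricci tensor of $h_\varepsilon$ on $\ker\theta$ is the transverse Ricci tensor minus $8\varepsilon^{-2}h$. It is positive on $T$ and has no mixed part. Hence $\operatorname{Ric}(h_\varepsilon)\geqslant-8\varepsilon^{-2}h_\varepsilon$. The volume of $h_\varepsilon$ is $\mu/\varepsilon$, and its balls $B^\varepsilon(y,r)$ contain $B(y,r)$. Bishop's inequality with $\varepsilon=r$ gives the second inequality in \eqref{upper}.

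Let $\nu(M)>0$. Lifting geodesics horizontally shows that $\pi(B(y,r))=\cB(\pi y,r)$. By \eqref{upper}, $B(y,Cr)$ contains a segment of length $2r^2$ of each orbit over $\cB(\pi y,r)$. Since $\vol\cB(\pi y,r)\geqslant\nu(M)\omega_{2n}r^{2n}$, we get \eqref{lower}. Hence $S(M)>0$.

Conversely, let $S(M)>0$, so that \eqref{lower} holds. By scaling it is enough to prove \eqref{disp} for $t=1$. Suppose that $d(y,\Phi_1y)\leqslant1/K$ with $K\geqslant1$. Splitting $t$ into its integer and fractional parts gives $d(y,\Phi_ty)\leqslant C$ for $|t|\leqslant K$.

If $c$ is a curve starting at $y$, then $\varsigma\mapsto\Phi_{-\int_0^\varsigma\theta(c')}c(\varsigma)$ is horizontal and has the same horizontal speed as $c$. Therefore
$$B^K(y,1)\subset\bigcup_{|t|\leqslant K}\Phi_tB(y,1)\subset B(y,C).$$
The Bishop-Gromov inequality for $h_K$ now gives
$$c_0K^{2n+2}\leqslant\mu(B^K(y,K))\leqslant CK^{2n+1}\mu(B^K(y,1))\leqslant CK^{2n+1}.$$
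So $K\leqslant C/c_0$, which proves \eqref{disp}. By \eqref{disp} the action is proper, and each orbit meets $B(y,r)$ in a set of length at most $(2r/c_1)^2$. Hence $c_0r^Q\leqslant(2r/c_1)^2\vol\cB(\pi y,r)$, and $\nu(M)>0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

We may assume $\nu=\nu(M)>0$. Then $S=S(M)>0$ by Lemma \ref{geom}, and we must show that
\begin{equation}\label{goal}
(S/n^2)^{n+1}\geqslant\nu\int_{\mathbb H^n}U^q .
\end{equation}
Step 1 is a version of the classical subcritical approximation, as in \cite{JL0}. Step 2 adapts the cut-off argument of \cite{MO}. Steps 3--5 recover the shape of $U$, and Step 6 concludes. In the Riemannian case, Nobili-Violo \cite{NV} study almost extremal functions by passing to a limit space; here all estimates are made on the smooth manifolds themselves.

Below, limits are taken as $\lambda\to0$. The constants $C$ are independent of $\lambda$ and $R$, and $C_R,c_R$ are independent of $\lambda$.

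\medskip
\noindent\textbf{Step 1. Almost extremal functions.}
Smoothing the $h_1$-distance from a point gives a smooth proper function $\varrho\geqslant0$ with $|\dd\varrho|_{h_1}\leqslant1$. For small $\lambda\in(0,1/n)$ put
$$\alpha=\frac{n+2}n-\lambda,\qquad V=\lambda^2e^{\lambda^2\varrho},\qquad S_\lambda=\inf_{\|v\|_{\alpha+1}=1}\int_M\big(|\nabla v|^2+n^2Vv^2\big).$$
The infimum is over the completion of $C_c^\infty(M)$ for this quadratic form. Fixed test functions show that $\limsup S_\lambda\leqslant S$.

The completion embeds continuously in $L^q$. It embeds compactly in $L^2$, by local compactness and because $V\to\infty$ at infinity. So it embeds compactly in $L^{\alpha+1}$, and there is a minimizer $v\geqslant0$. It solves
$$-\Delta v+n^2Vv=S_\lambda v^\alpha .$$
Since $v^{\alpha-1}\in L^{q/(\alpha-1)}$ and $q/(\alpha-1)>Q/2$, Moser iteration gives $\sup_{B(z,1)}v\leqslant C(\lambda)\|v\|_{L^2(B(z,2))}$ for all $z$. Thus $v$ tends to zero at infinity. It is positive and smooth by the Harnack inequality and subelliptic regularity \cite{FS,JL0}.

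H\"older's inequality gives $1\leqslant\|v\|_2^\kappa\|v\|_q^{1-\kappa}$ with $0<\kappa\leqslant C\lambda$. As $\|v\|_2\leqslant C/\lambda$, it follows that $\liminf\|v\|_q\geqslant1$. Since $S_\lambda\geqslant S\|v\|_q^2+n^2\int Vv^2$, we obtain
\begin{equation}\label{Slim}
S_\lambda\to S,\qquad\int_MVv^2\to0 .
\end{equation}

Let $v$ attain its maximum $m$ at $y$, and define $\ell$ by $n^2\ell^{-2}=S_\lambda m^{\alpha-1}$. From $\Delta v(y)\leqslant0$ we get
$$\ell^2\lambda^2\leqslant\ell^2V(y)\leqslant1 .$$
In particular $m^{\alpha-1}\geqslant\lambda^2/C$, so $\limsup m^{-n\lambda}\leqslant1$.

Now replace $\theta$ by $\ell^{-2}\theta$ and $V$ by $\ell^2V$, and put $u=v/m$. \emph{For the rest of this section all quantities refer to the rescaled structure}, and $B_R=B(y,R)$. In the notation of Section 2,
\begin{equation}\label{norm}
\begin{gathered}
w=u^{\alpha-1}-V,\qquad 0<u\leqslant u(y)=1,\\
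V(y)\leqslant1,\qquad 2|\nabla V|\leqslant V,\qquad|V_0|\leqslant V .
\end{gathered}
\end{equation}
The integral $\int u^{\alpha+1}$ equals $(S_\lambda/n^2)^{n+1}m^{-n\lambda}$. The integral $\int Vu^2$ equals $(S_\lambda/n^2)^nm^{-n\lambda}$ times the integral in \eqref{Slim}. Therefore
\begin{equation}\label{energy}
\limsup\int_Mu^q\leqslant\limsup\int_Mu^{\alpha+1}\leqslant(S/n^2)^{n+1},\qquad\int_MVu^2\to0 .
\end{equation}

On $B_R$ we have $e^{-R}\leqslant V/V(y)\leqslant e^R$, so $|\Delta u|\leqslant C_Ru$. By (K4),
\begin{equation}\label{reg}
u\geqslant c_R\ \text{ on }B_R,\qquad\|u\|_{C^\gamma(B_R)}\leqslant C_R .
\end{equation}
Together with \eqref{energy} and \eqref{lower}, this shows that $V(y)\to0$. Hence $V\to0$ uniformly on $B_R$, and $w>0$ on $B_R$ for small $\lambda$. Moreover,
$$W_i=(2V-n\lambda u^{\alpha-1})f_i-V_i,\qquad W_0=(2V-n\lambda u^{\alpha-1})\tau-V_0 .$$
So, uniformly on each $B_R$,
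\begin{equation}\label{Wsmall}
|W|\leqslant o(1)(1+\sqrt a),\qquad|W_0|\leqslant o(1)(1+|\tau|).
\end{equation}

\medskip
\noindent\textbf{Step 2. The invariant tensors tend to zero.}
We claim that for every $R$,
\begin{equation}\label{vanish}
\int_{B_R}\big(N^2+|W|^2\big)\to0,\qquad\limsup\int_{B_R}|g|^2\leqslant C_R .
\end{equation}
Let $R\geqslant1$, and choose a Lipschitz function $\phi$ with $\mathbf 1_{B_R}\leqslant\phi\leqslant\mathbf 1_{B_{2R}}$ and $|\nabla\phi|\leqslant1/R$. Take $\lambda$ small depending on $R$. On $B_{2R}$ we then have $0<w\leqslant u^{\alpha-1}$ and $a\leqslant s\leqslant|g|$. Since $\alpha-1\geqslant1/n$, \eqref{energy} and \eqref{upper} give
\begin{equation}\label{two}
\begin{gathered}
\int_{B_{2R}}w^3\,\dd\mathfrak m\leqslant\int_Mu^{\alpha+1}\leqslant C,\\
\mathfrak m(B_{2R})\leqslant\Big(\int_Mu^q\Big)^{\frac{n-1}{n+1}}\mu(B_{2R})^{\frac2{n+1}}\leqslant CR^4 .
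\end{gathered}
\end{equation}

We have $|\mathcal V|\leqslant C|g|N$, and $|\mathcal W|\leqslant o(1)(N^2+|g|^2+1)$ by \eqref{Wsmall}. Integrate \eqref{pos} against $\phi^6\dd\mathfrak m$ and apply Young's inequality. For small $\lambda$ this gives
\begin{equation}\label{e1}
\int N^2\phi^6\,\dd\mathfrak m\leqslant CR^{-2}\int|g|^2\phi^4\,\dd\mathfrak m+CR^{-2}.
\end{equation}
Integrating \eqref{aux1} against $\phi^6\dd\mathfrak m$ gives
$$\int a^3\phi^6\,\dd\mathfrak m\leqslant C\int\Big[(a^2w+a^{3/2}N)\phi^6+R^{-1}a^{5/2}\phi^5\Big]\dd\mathfrak m .$$
By Young's inequality and \eqref{two},
\begin{equation}\label{e2}
\int s^3\phi^6\,\dd\mathfrak m\leqslant C\int N^2\phi^6\,\dd\mathfrak m+C .
\end{equation}
Next integrate \eqref{aux2} against $\phi^4\dd\mathfrak m$. The cut-off term is at most $CR^{-1}|\tau|\sqrt a\,\phi^3\leqslant\frac12\tau^2\phi^4+CR^{-2}s\phi^2$, so
$$\int|g|^2\phi^4\,\dd\mathfrak m\leqslant C\int\Big[(s^2+N\sqrt s)\phi^4+R^{-2}s\phi^2\Big]\dd\mathfrak m .$$
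Using Young's inequality and \eqref{two} again, we get for every $\delta>0$
\begin{equation}\label{e3}
R^{-2}\int|g|^2\phi^4\,\dd\mathfrak m\leqslant\delta\int(N^2+s^3)\phi^6\,\dd\mathfrak m+C(\delta)R^{-2}.
\end{equation}

For small $\delta$, \eqref{e1}--\eqref{e3} imply
$$\limsup\int_{B_R}\big(N^2+R^{-2}|g|^2\big)\dd\mathfrak m\leqslant C\delta+C(\delta)R^{-2}.$$
The quantity $\limsup\int_{B_R}N^2\dd\mathfrak m$ is nondecreasing in $R$. Letting $R\to\infty$ and then $\delta\to0$ shows that it is zero for all $R$. Now \eqref{vanish} follows from \eqref{reg} and \eqref{Wsmall}.

\medskip
\noindent\textbf{Step 3. The function $P$ tends to one.}
We claim that for every $R$,
\begin{equation}\label{Pone}
\int_{B_R}|P-1|^2\to0 .
\end{equation}
By \eqref{gradP}, \eqref{vanish} and (K1), $\int_{B_R}|P-P_{B_R}|^2\to0$. By \eqref{lower}, it follows that $P_{B_R}-P_{B_\delta}\to0$ for every fixed $\delta\in(0,\min\{1,R\})$. It remains to estimate $P_{B_\delta}$.

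Differentiating the equation along $T$ gives
$$-\Delta u_0=n^2(\alpha u^{\alpha-1}-V)u_0-n^2V_0u .$$
By \eqref{vanish}, $u_0=nu\tau$ is bounded in $L^2(B_2)$, so by (K4) it is bounded in $C^\gamma(B_1)$. Since $u_0(y)=0$, we get $|\tau|\leqslant C\delta^\gamma$ on $B_\delta$.

The function $1-u$ is nonnegative, vanishes at $y$, and has bounded sub-Laplacian on $B_4$. By (K4), $1-u\leqslant C\delta^2$ on $B_{2\delta}$. Caccioppoli's inequality then bounds the mean of $a$ over $B_\delta$ by $C\delta^2$.

Since $bw\leqslant P\leqslant b(a+w+|\tau|)$, we obtain $\limsup|P_{B_\delta}-1|\leqslant C\delta^\gamma$. Letting $\delta\to0$ proves \eqref{Pone}.

\medskip
\noindent\textbf{Step 4. Estimate along lifted geodesics.}
Let $o=\pi(y)$ and $\cB_R=\cB(o,R)$, and let $r$ be the distance from $o$ in $X$. For $x$ outside the cut locus of $o$, let $c_x$ be the minimal unit speed geodesic from $o$ to $x$. Let $\Sigma(x)$ be the end point of its horizontal lift starting at $y$. Then $d(y,\Sigma(x))=r(x)$, and the map $(x,t)\mapsto\Phi_t\Sigma(x)$ carries $\vol\times\,\dd t$ to $\mu$. We claim that
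\begin{equation}\label{hor}
\int_{\cB_R}\big(b\circ\Sigma-1-r^2\big)_+\to0 .
\end{equation}

Recall that $b=u^{-1/n}\geqslant b(y)=1$. Since $a\leqslant|g|-w$,
$$|\nabla b|^2=b^2a\leqslant bP-b^2w\leqslant b-1+F,\qquad F:=b|P-1|+|b^2w-1| .$$
Here $b^2w=u^{-\lambda}-b^2V$. By Steps 1 and 3, $\int_{B_{R'}}F\to0$ for every $R'$.

Fix $\delta\in(0,1)$. The horizontal gradient of $\sqrt{b-1+\delta^2}$ has $h$-length
$$\frac{|\nabla b|}{\sqrt{b-1+\delta^2}}\leqslant1+\delta^{-2}F .$$
Let $x\in\cB_R$ with $r(x)>\delta$, and let $|t|\leqslant\delta^2$. We integrate this bound along the horizontal unit speed curve $\varsigma\mapsto\Phi_t\Sigma(c_x(\varsigma))$, $\delta\leqslant\varsigma\leqslant r(x)$. By \eqref{upper}, its end points lie within distance $C\delta$ of $y$ and $\Sigma(x)$ respectively. So \eqref{reg} gives
\begin{equation}\label{ray}
\Big(\sqrt{b(\Sigma(x))-1}-r(x)\Big)_+\leqslant C_R\delta^{\gamma/2}+\delta^{-2}\int_\delta^{r(x)}F\big(\Phi_t\Sigma(c_x(\varsigma))\big)\dd\varsigma .
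\end{equation}
For $r(x)\leqslant\delta$ the same inequality holds without the integral.

In polar coordinates at $o$, the volume density of $X$ divided by $r^{2n-1}$ is nonincreasing along minimal geodesics. Hence every $\psi\geqslant0$ satisfies
$$\int_{\cB_R\setminus\cB_\delta}\int_\delta^{r(x)}\psi(c_x(\varsigma))\,\dd\varsigma\,\dd x\leqslant R\Big(\frac R\delta\Big)^{2n-1}\int_{\cB_R}\psi .$$
Integrate \eqref{ray} over $\cB_R$ and average over $|t|\leqslant\delta^2$. The last term contributes at most $C(R,\delta)\int_{B_{R+C}}F$, which tends to zero. Letting $\lambda\to0$ and then $\delta\to0$, we see that the left side of \eqref{ray} tends to zero in $L^1(\cB_R)$. Since $b\leqslant C_R$ on $B_R$, this proves \eqref{hor}.

\medskip
\noindent\textbf{Step 5. Estimate along Reeb orbits.}
Put
\begin{align*}
\Theta_t(z)&=b^2(\Phi_tz)+b^2(\Phi_{-t}z)-2b^2(z)-2t^2\\
&=\int_{-|t|}^{|t|}(|t|-|t'|)\big((b^2)_{00}-2\big)(\Phi_{t'}z)\,\dd t' .
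\end{align*}
We claim that
\begin{equation}\label{ver}
\sup_{|t|\leqslant R^2}\ \sup_{B_R}|\Theta_t|\to0 .
\end{equation}
Let $\varphi$ be Lipschitz and supported in $B_{R'}$. Multiply \eqref{vert} by $\varphi$ and integrate by parts:
\begin{align*}
\Big|\int\big((b^2)_{00}-2\big)\varphi\Big|\leqslant{}&C_{R'}\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\big)\\
&\times\int_{B_{R'}}\Big[|P^2-1|+(N+|W|)(1+\sqrt a)\Big].
\end{align*}
The last integral tends to zero by \eqref{vanish} and \eqref{Pone}.

Fix $\delta\in(0,1)$. For $z\in B_R$, let $\varphi_z$ be the multiple of $(\delta-d(z,\cdot))_+$ with integral one. By \eqref{lower}, its Lipschitz norm is bounded independently of $z$ and $\lambda$. The flow preserves $d$ and $\mu$. By \eqref{upper}, the functions $\varphi_z\circ\Phi_{-t'}$ with $|t'|\leqslant R^2$ are supported in $B_{R'}$ for $R'=C(R+1)$. Hence $\int\Theta_t\varphi_z\to0$, uniformly in $z\in B_R$ and $|t|\leqslant R^2$.

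On the other hand, \eqref{reg} gives $|\Theta_t(z)-\int\Theta_t\varphi_z|\leqslant C_R\delta^\gamma$. Since $\delta$ is arbitrary, \eqref{ver} follows.

\medskip
\noindent\textbf{Step 6. Conclusion.}
We have $u^q=(b^2)^{-n-1}$, and the function $\xi\mapsto\xi^{-n-1}$ is convex, decreasing and Lipschitz on $[1,\infty)$. We pair $t$ with $-t$, use convexity, and then apply \eqref{ver} and \eqref{hor}:
\begin{align*}
\int_Mu^q&\geqslant\int_{\cB_R}\int_{-R^2}^{R^2}\Big(b^2(\Sigma(x))+t^2+\tfrac12\Theta_t(\Sigma(x))\Big)^{-n-1}\dd t\,\dd x\\
&\geqslant\int_{\cB_R}\int_{-R^2}^{R^2}\big((1+r^2)^2+t^2\big)^{-n-1}\dd t\,\dd x-o(1).
\end{align*}
The inner integral is a decreasing function of $r$, and $\vol\cB_r\geqslant\nu\omega_{2n}r^{2n}$ for all $r$ by the Bishop-Gromov inequality. The layer cake formula and \eqref{energy} therefore give
$$(S/n^2)^{n+1}\geqslant\nu\int_{\{|z|<R,\ |t|<R^2\}}U^q .$$
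Letting $R\to\infty$ proves \eqref{goal}, and hence Theorem \ref{main1}. \hfill$\qed$

\section{Theorem \ref{main2}: optimality of the constant}

If $\nu(M)=0$, then $S(M)=0$ by Lemma \ref{geom}. So let $\nu=\nu(M)>0$. To transplant $U$ to $M$, we replace $|z|$ by a distance function of $X$. The difficulty is to find a replacement for the coordinate $t$.

Call a function $\sigma$ on the preimage of an open subset of $X$ a \emph{gauge} if $\sigma\circ\Phi_t=\sigma+t$. Smooth gauges exist because principal $\mathbb R$-bundles are trivial, and two gauges differ by a function on the base. The form $\dd\sigma-\theta$ is the pull-back of a form $A_\sigma$ on the base, and $\dd A_\sigma=-4\omega$. On $\mathbb H^n$ the gauge $t$ has $A_t=\dd|z|^2\circ J$. We look for a gauge which almost satisfies this relation at large scales.

Fix $y\in M$ and $o=\pi(y)$. In this section all quantities refer to the contact form $k^{-2}\theta$, and limits are taken as $k\to\infty$. Let $r$ be the distance from $o$ in $X$, and let $\cB_L=\cB(o,L)$. The symbol $\nabla^X$ denotes the Levi-Civita connection of $X$. The constants $C$ depend only on $n$ and $\nu$, and $C_L$ may also depend on $L$. For every $L$,
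\begin{equation}\label{vollim}
\vol\cB_L\to\nu\,\omega_{2n}L^{2n}.
\end{equation}
We use the regularized distance of Cheeger-Colding \cite[Section 4]{CC}; for the version on balls see \cite[Section 6]{CJN}.

\begin{itemize}
\item[(K5)] Nonnegative Ricci curvature and \eqref{vollim} imply that, for each $L$, there are smooth functions $\rho=\rho_k$ on $\cB_L$ with $|\dd\rho|\leqslant C_L$ and
$$\sup_{\cB_L}|\rho-r^2|+\int_{\cB_L}\Big(\big||\dd\rho|^2-4r^2\big|+|\mathcal E|^2\Big)\to0,\qquad\text{where }\mathcal E=\operatorname{Hess}\rho-2h .$$
\end{itemize}

\begin{lemma}\label{rough}
There is a locally Lipschitz gauge $\sigma_0$ on $M$ with $|A_{\sigma_0}|\leqslant C(1+r)$.
\end{lemma}

\begin{proof}
Let $\psi=(1+d(y,\cdot))^{-5}$ and
$$\sigma_0(z)=-\frac{\int_{\mathbb R}t\,\psi(\Phi_tz)\,\dd t}{\int_{\mathbb R}\psi(\Phi_tz)\,\dd t}.$$
On a given orbit choose $z$ with $d(y,z)=r$, and put $\beta=1+r$. We have $d(y,\Phi_tz)\geqslant r$. By \eqref{upper} and \eqref{disp}, it follows that $1+d(y,\Phi_tz)$ is comparable to $\beta+\sqrt{|t|}$. So the integrals converge, and $\sigma_0$ is a gauge. The denominator is comparable to $\beta^{-3}$, and $|\sigma_0(z)|\leqslant C\beta^2$.

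The horizontal slope of $\psi$ is at most $5(1+d(y,\cdot))^{-6}$. Differentiating along horizontal curves, we get
\[|A_{\sigma_0}|\leqslant C\beta^3\int_{\mathbb R}\frac{|t+\sigma_0(z)|}{(\beta+\sqrt{|t|})^6}\,\dd t\leqslant C\beta.\qedhere\]
\end{proof}

The tensor $\mathcal E$ is small only in $L^2$. Since it is a Hessian up to a multiple of $h$, it is nevertheless small as a quadratic form.

\begin{lemma}\label{form}
Fix $L$. Uniformly over Lipschitz one-forms $\zeta$ with compact support in $\cB_L$,
$$\Big|\int\mathcal E(\zeta,\zeta)\Big|\leqslant o(1)\int\big(|\zeta|^2+|\nabla^X\zeta|^2\big).$$
\end{lemma}

\begin{proof}
Normalize the integral on the right to be one. By Kato's inequality and the local Sobolev inequality under nonnegative Ricci curvature \cite{SC}, $\|\zeta\|_p\leqslant C_L$ for some $p=p(n)>2$.

For $\Lambda\geqslant1$ put $\Xi=(1-\Lambda^2|\zeta|^{-2})_+\,\zeta\otimes\zeta$. Then $|\zeta\otimes\zeta-\Xi|\leqslant\Lambda^2$. The tensor $\Xi$ vanishes where $|\zeta|\leqslant\Lambda$, and $|\nabla^X\Xi|\leqslant C|\zeta||\nabla^X\zeta|$. Integrating the Hessian by parts and using $|\dd\rho|\leqslant C_L$, we obtain
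$$\Big|\int\langle\mathcal E,\Xi\rangle\Big|\leqslant C_L\int_{\{|\zeta|>\Lambda\}}|\zeta|\big(|\zeta|+|\nabla^X\zeta|\big)\leqslant C_L\Lambda^{1-p/2}.$$
Thus $|\int\mathcal E(\zeta,\zeta)|\leqslant\Lambda^2\int_{\cB_L}|\mathcal E|+C_L\Lambda^{1-p/2}$. Let $k\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\begin{proposition}\label{gauge}
For every $L\geqslant1$ there are smooth gauges $\sigma=\sigma_k$ over $\cB_L$ such that
$$\limsup\int_{\cB_{L/4}}|A_\sigma-\dd\rho\circ J|^2e^{-\rho}\leqslant CL^{-2}.$$
\end{proposition}

\begin{proof}
Write $\eta=A_\sigma-\dd\rho\circ J$. The square integrable forms $\dd\varphi$ with $\varphi\in W^{1,2}_{\rm loc}(\cB_L)$ make up a closed subspace of $L^2$. Hence there is a gauge which minimizes $\int_{\cB_L}|\eta|^2e^{-\rho}$. It satisfies
$$\delta_\rho\eta:=-e^\rho\operatorname{div}(e^{-\rho}\eta)=0,$$
and it is smooth by elliptic regularity. Comparison with $\sigma_0$, together with (K5) and Bishop's inequality, gives
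\begin{equation}\label{apriori}
\limsup\int_{\cB_L}|\eta|^2e^{-\rho}\leqslant C\limsup\int_X(1+r)^2e^{-r^2}\leqslant C .
\end{equation}
Since $J$ is parallel,
\begin{align*}
\dd(\dd\rho\circ J)(Y,Y')&=\operatorname{Hess}\rho(Y,JY')-\operatorname{Hess}\rho(Y',JY)\\
&=-4\omega(Y,Y')+\mathcal E(Y,JY')-\mathcal E(Y',JY).
\end{align*}
Therefore $|\dd\eta|\leqslant C|\mathcal E|$.

Choose a Lipschitz function $\chi$ with $\mathbf 1_{\cB_{L/4}}\leqslant\chi\leqslant\mathbf 1_{\cB_{L/2}}$ and $|\dd\chi|\leqslant4/L$, and put $\xi=\chi\eta$. The weighted Bochner formula states that
$$\int\Big(|\nabla^X\xi|^2+(\operatorname{Ric}_X+\operatorname{Hess}\rho)(\xi,\xi)\Big)e^{-\rho}=\int\big(|\dd\xi|^2+|\delta_\rho\xi|^2\big)e^{-\rho}.$$
The right side is at most $\int_{\cB_L}(2|\dd\eta|^2+3|\dd\chi|^2|\eta|^2)e^{-\rho}$. Since $\operatorname{Ric}_X\geqslant0$, (K5) and \eqref{apriori} give
$$\int\Big(|\nabla^X\xi|^2+2|\xi|^2+\mathcal E(\xi,\xi)\Big)e^{-\rho}\leqslant CL^{-2}+o(1).$$
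Apply Lemma \ref{form} to $\zeta=e^{-\rho/2}\xi$. As $|\dd\rho|\leqslant C_L$, the term containing $\mathcal E$ is bounded by $o(1)\int(|\nabla^X\xi|^2+|\xi|^2)e^{-\rho}$. It can be absorbed, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Psi=\Psi(|z|^2,t)$ be a nonzero smooth function on $\mathbb H^n$ which is even in $t$ and has compact support in $\{|z|<L_0\}$. Denote its partial derivatives in the two arguments by $\Psi_1,\Psi_2$. Then $|\nabla\Psi|^2=|z|^2(\Psi_1^2+\Psi_2^2)$.

Take $L>\max\{1,4L_0\}$, and let $\sigma$ be given by Proposition \ref{gauge}. The function $\varphi=\Psi(r^2,\sigma)$, extended by zero, is Lipschitz with compact support in $M$. It satisfies
$$4|\nabla\varphi|^2=|2r\Psi_1\,\dd r+\Psi_2A_\sigma|^2 .$$
We use $\sigma$ as the coordinate on each orbit. The mixed term is odd in $\sigma$, so
$$\int_M|\nabla\varphi|^2=\int_X\int_{\mathbb R}\Big(r^2\Psi_1(r^2,t)^2+\tfrac14|A_\sigma|^2\Psi_2(r^2,t)^2\Big)\dd t\,\dd x .$$
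By Proposition \ref{gauge} and (K5),
$$\limsup\int_{\cB_{L_0}}\big||A_\sigma|^2-4r^2\big|\leqslant\frac{C_{L_0}}L .$$
Hence \eqref{vollim} gives
$$\limsup\int_M|\nabla\varphi|^2\leqslant\nu\int_{\mathbb H^n}|\nabla\Psi|^2+\frac{C(\Psi)}L,\qquad\int_M|\varphi|^q\to\nu\int_{\mathbb H^n}|\Psi|^q .$$
Since $S(M)$ does not depend on $k$, letting $L\to\infty$ yields
$$S(M)\leqslant\nu^{1-\frac2q}\,\frac{\int_{\mathbb H^n}|\nabla\Psi|^2}{\|\Psi\|_q^2}.$$
Finally let $\Psi$ run through the products of $U$ with cut-off functions of $(|z|^4+t^2)/R^4$, with $R\to\infty$. The quotient tends to $S_n$. As $1-\frac2q=\frac1{n+1}$, we get $S(M)\leqslant S_n\nu^{1/(n+1)}$. The reverse inequality is Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inequality follows from $\nu(M)\leqslant1$, and it is an equality on $\mathbb H^n$. If $S(M)=S_n$, then $\nu(M)=1$. By the equality case of the Bishop-Gromov inequality, $X$ is Euclidean space. Since $J$ is parallel, $X=\mathbb C^n$.

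For a smooth gauge $\sigma$, the form $A_\sigma-\dd|z|^2\circ J$ is closed, hence exact. So we may choose $\sigma$ such that this form vanishes. Then $(\pi,\sigma):M\to\mathbb H^n$ is a diffeomorphism which preserves the contact form and the CR structure.

If $S(M)/S_n$ is close to one, then so is $\nu(M)$. By Cheeger-Colding \cite[Appendix 1]{CC1}, a complete manifold with nonnegative Ricci curvature is diffeomorphic to Euclidean space if its asymptotic volume ratio is close enough to one, in terms of the dimension. Thus $M\cong X\times\mathbb R$ is diffeomorphic to $\mathbb R^{2n+1}$.
\end{proof}

\end{document}
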